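# Sharp mixing times of machine-learning-assisted Monte Carlo in the Curie–Weiss model, with and without local moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global Annealing uses a generative network, trained at one temperature, to propose Monte Carlo moves at a slightly lower one. For the Curie–Weiss model with a shallow MADE network, Del Bono, Ricci-Tersenghi and Zamponi studied one annealing step from the critical point. They found that local moves can be dropped if the network is perfectly trained and the step is small. We determine the mixing times of the same algorithm on the full configuration space, at criticality and at every fixed temperature below it. In the ferromagnetic phase, alternating global and local moves equilibrates $N$ spins in $N^{\gamma+o(1)}$ cycles, with an explicit exponent $\gamma<1/2$ that no choice of weights can improve. Without local moves the exponent is strictly larger, even from typical initial conditions and whatever the training. At criticality, after a step of order $N^{-1/2}$, one local sweep per global move reduces the worst-case mixing time of the perfectly trained network from $\exp\Theta(N^{1/6})$ to $O(\log N)$.

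## I. Introduction

### A. Setting and state of the art

Generative networks can supply collective moves for sampling a Gibbs–Boltzmann distribution. In Global Annealing, also called Sequential Tempering [3,4], a network is trained on equilibrium configurations at inverse temperature $\beta$. It then proposes whole configurations for a Metropolis chain at $\beta+\Delta$. A basic design question is whether these global moves should be interleaved with single-spin moves. Such combinations were advocated and analyzed for continuous targets in Refs. [5,6], and found important in spin-glass optimization in Ref. [7]. For a mean-field spin glass, the dynamical exponent of network-based moves was measured numerically in Ref. [8].

The closest work is that of Del Bono, Ricci-Tersenghi and Zamponi [1], on the Curie–Weiss model with a shallow MADE [9]. They derived equations for the optimal weights and evaluated first-passage times of the magnetization after one step from $\beta=1$. They concluded that a perfectly trained network does not need local moves when $\Delta\sqrt N$ is small, and that local moves help once training time is counted. The thesis [2] states the same need for local moves at finite training time. It also has sections on relaxation times and off-critical temperatures, which we were unable to consult. Earlier, Ciarella et al. [4] observed that at low temperature the $n$-th optimal weight is roughly $\beta/n$, and that the Kullback–Leibler divergence per spin vanishes.

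These results do not give the growth of the mixing time with $N$. Moreover, the global move in Ref. [1] is modeled with an acceptance probability that depends only on the magnetizations. The true acceptance probability also depends on the order of the spins, and this dependence drives the effects found below.

### B. Summary of results and outline of the work

For $\beta>1$ let $m>0$ solve $m=\tanh\beta m$, and define

$$
a=\beta(1-m^2)\in(0,1),\qquad \gamma=\tfrac12\Big[\sqrt{a^2+(1-a)^2}-(1-a)\Big]. \tag{1}
$$

Rationalizing the bracket shows that $\gamma<a^2/2$. For the perfectly trained network and $\Delta=b/\sqrt N$, with any fixed $b>0$, the mixing times in sweeps are as follows.

| | local only, worst start | global only, worst start | global only, typical start | global and local, worst start |
|---|---|---|---|---|
| $\beta=1$ | $\ge c\sqrt N$ | $\exp\Theta(N^{1/6})$ | $O(1)$ | $O(\log N)$ |
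| $\beta>1$ | $\ge e^{cN}$ | $\exp\Theta(N^{1/4})$ | $N^{a^2/2+o(1)}$ | $N^{\gamma+o(1)}$ |

The first column is classical. Our contributions are the following.

- We compute the importance weight of every configuration under the optimal network, up to explicit bounded errors in its logarithm (Sec. III A).
- We prove that $\gamma$ and $a^2/2$ are the best exponents over all weights, and that training attains both (Theorem 1). Below the critical temperature, no amount of training can therefore replace local moves.
- We show that at criticality the perfectly trained network has traps which first-passage times from typical starts do not detect, and that local moves remove them (Theorem 2).

Section II defines the model and the algorithms. Section III analyzes the network and the three dynamics. Section IV states and proves the theorems, and Sec. V discusses their scope. All results are analytical.

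## II. Background

Throughout, $\beta\ge1$ and $b\ge0$ are fixed, $0\le\Delta\le b/\sqrt N$, and $N$ is large. Positive constants $c,C$ may depend on $\beta,b$ and change from line to line. We write $O_p,o_p$ for orders in probability.

### A. The Curie–Weiss model

For $\sigma\in\{\pm1\}^N$ put $S_n=\sigma_1+\dots+\sigma_n$ and $x_n=S_n/n$. The model is $P_\beta(\sigma)=e^{\beta S_N^2/2N}/Z(\beta)$. The network is trained on $P_\beta$, and the target is $P=P_{\beta+\Delta}$.

Let $f=\log\cosh$, and let $\pi_y$ be the product measure with spin mean $\tanh y$. The Hubbard–Stratonovich transformation gives

$$
P_\beta=\int\nu_\beta(dy)\,\pi_y,\qquad 
\nu_\beta(dy)=\frac{2^N}{Z(\beta)}\sqrt{\frac N{2\pi\beta}}\;e^{-N[y^2/2\beta-f(y)]}\,dy. \tag{2}
$$

For $\beta>1$ set $h=\beta m$, $v=1-m^2$, $Y_n=S_n-nm$ and $\phi(x)=\beta x^2/2-f(\beta x)$. Then $\phi(x)-\phi(m)\asymp(|x|-m)^2$, and Laplace's method gives

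$$
\begin{aligned}
\log Z(\beta+\Delta)&=N\log2-N\phi(m)+\tfrac12\Delta Nm^2+O(1),\\
\nu_{\beta+\Delta}(dy)&\le C\sqrt N e^{-cN(|y|-h)^2}dy .
\end{aligned}\tag{3}
$$

It follows that

$$
\log\frac{P(\sigma)}{\pi_h(\sigma)}=\frac{\beta+\Delta}{2N}Y_N^2+\Delta mY_N+O(1). \tag{4}
$$

Under each of $P$, $P_\beta$ and $(\pi_h+\pi_{-h})/2$ we have $|S_N|-Nm=O_p(\sqrt N)$. By (4) these measures are mutually *contiguous*: events of vanishing probability under one have vanishing probability under the others.

For $\beta=1$, rescaling $y$ by $N^{-1/4}$ gives

$$
Z(1+\Delta)\asymp2^NN^{1/4},\qquad \int\nu_{1+\Delta}(dy)\tanh^{2j}y\asymp N^{-j/2}\quad(j=1,2,3). \tag{5}
$$

### B. The MADE architecture

The shallow MADE of Refs. [1,4], with our index shifted by one, is

$$
Q_J(\sigma)=\frac12\prod_{n=1}^{N-1}\frac{e^{J_nS_n\sigma_{n+1}}}{2\cosh(J_nS_n)} .
$$

It is invariant under $\sigma\to-\sigma$ and satisfies

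$$
|\partial\log Q_J/\partial J_n|\le2n. \tag{6}
$$

The *optimal* weights $J^*$ maximize $E_{P_\beta}\log Q_J$. They solve

$$
E_{P_\beta}[S_n\tanh(J_n^*S_n)]=nc_N,\qquad c_N=E_{P_\beta}[\sigma_1\sigma_2], \tag{7}
$$

whose left side increases with the weight. The conditional law of the last spin is represented exactly, so $J^*_{N-1}=\beta/N$.

### C. Algorithms

A *local step* proposes to flip a uniformly chosen spin and accepts with the Metropolis probability for $P$. A sweep is $N$ such steps, and its kernel is $\mathsf L$.

A *global move* $\mathsf G$ draws $\sigma'$ from $Q=Q_J$ and accepts it with probability $\min\{1,w(\sigma')/w(\sigma)\}$, where $w=P/Q$ is the importance weight. The probability of an accepted move from $\sigma$ to $\sigma'$ is thus

$$
\frac{P(\sigma')}{\max\{w(\sigma),w(\sigma')\}}\le Q(\sigma'). \tag{8}
$$

Let $\alpha(\sigma)$ be its sum over $\sigma'$. The equilibrium acceptance rate is

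$$
A=E_P\,\alpha=\sum_{\sigma,\sigma'}\min\{P(\sigma)Q(\sigma'),P(\sigma')Q(\sigma)\}. \tag{9}
$$

As in Ref. [1], a cycle of dynamics M is one global move, and a cycle of M+L is a global move followed by one sweep. Both cost $O(N)$ operations. Let $t_{\rm M}(\sigma)$ and $t_{\rm M+L}(\sigma)$ be the numbers of cycles needed, from $\sigma$, to come within total variation distance $1/4$ of $P$. A superscript "max" denotes the maximum over $\sigma$. A *typical start* is drawn from $P_\beta$, the output of the previous annealing step.

Norms without a subscript are those of $L^2(P)$. A function is even or odd according to its behavior under $\sigma\to-\sigma$.

## III. Methods

### A. Importance weights of the optimal network

Since $2S_n\sigma_{n+1}=S_{n+1}^2-S_n^2-1$, summation by parts gives the exact identity

$$
\log Q_J=-N\log2+\tfrac12J_{N-1}S_N^2+\sum_{n=1}^{N-1}\Big[\tfrac12(J_{n-1}-J_n)S_n^2-f(J_nS_n)-\tfrac12J_n\Big], \tag{10}
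$$

with $J_0=0$. For $J_n\approx\beta/n$ the second term is the Boltzmann exponent, and the summand is close to the mean-field free energy $\phi(x_n)$ of the running magnetization.

**Lemma 1.** *Let $J=J^*$. The following hold uniformly in $\sigma$.*

*(a) If $\beta>1$, then $\sum_n(nJ_n^*-\beta)^2=O(1)$. With $d_n=\big||x_n|-m\big|$,*

$$
\log w=\frac a2\log N+\frac{\Delta N}2(x_N^2-m^2)-V+O(1),\qquad c\sum_{n<N}d_n^2\le V\le C\sum_{n<N}d_n^2 .
$$

*(b) If $\beta=1$, put $n_*=1/c_N-1\asymp\sqrt N$ and $z_n=S_n/(n+n_*)$. Then*

$$
\log w=\frac{\Delta N}2x_N^2-V+O(1),\qquad c\sum_{n<N}z_n^4\le V\le C\sum_{n<N}z_n^4 .
$$

*Proof of (a).* With $B_n=nJ_n^*$, Eq. (7) reads $F_n(B_n)=c_N$, where $F_n(B)=E[x_n\tanh Bx_n]$. We have $F_n(B)\ge E|x_n|-1/B$ and $E|x_n|\ge E|\tanh y|\to m$, while $c_N\to m^2<m$. So the $B_n$ are positive and uniformly bounded.

Let $u(x)=x\tanh\beta x$. Given $y$, the variable $x_n$ has mean $t=\tanh y$, variance $(1-t^2)/n$, and third and fourth central moments $O(n^{-2})$. By Laplace's method, the $\nu_\beta$-average of a fixed smooth even function of $t$ equals its value at $m$ up to $O(1/N)$. Since $u(m)=m^2$,

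$$
F_n(\beta)-c_N=\frac{v\,u''(m)}{2n}+O(n^{-2}+N^{-1}),\qquad F_n'(\beta)=m^2v+O(1/n).
$$

As $F_n''$ is bounded, we obtain

$$
B_n=\beta+\kappa/n+O(n^{-2}+N^{-1}),\qquad \kappa=-u''(m)/2m^2.
$$

This proves the first claim. By (6), replacing $J^*_n$ with $\beta/n+\kappa/n^2$ changes $\log Q$ by $O(1)$. For these weights the summand in (10) equals $\phi(x_n)-r(x_n)/n+O(n^{-2})$, where

$$
r(x)=\tfrac\beta2(1-x^2)-\kappa x(x-\tanh\beta x),\qquad r(\pm m)=a/2 .
$$

Also $J_{N-1}S_N^2=\beta S_N^2/N+O(1)$. Combining with (3),

$$
\log w=\frac{\Delta N}2(x_N^2-m^2)+\sum_{n<N}\Big[\frac{r(x_n)}n-\phi(x_n)+\phi(m)\Big]+O(1).
$$

Finally, $\phi(x_n)-\phi(m)\asymp d_n^2$, and $|r(x_n)-a/2|/n\le Cd_n/n\le\varepsilon d_n^2+C_\varepsilon n^{-2}$ for any $\varepsilon>0$.

*Proof of (b).* Put $\ell_n=n+n_*$, so that $ES_n^2=nc_N\ell_n\le c_N\ell_n^2$. Conditioning on $y$ and using (5) gives $ES_n^{2j}\le C(ES_n^2)^j$ for $j=2,3$. Insert $J=(1+\epsilon)/\ell_n$, with $|\epsilon|\le1/2$, into (7), and use $\tanh z=z-z^3/3+O(|z|^5)$:

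$$
\frac{E[S_n\tanh JS_n]}{nc_N}=1+\epsilon-(1+\epsilon)^3e_n+O(c_N^2),\qquad e_n=\frac{ES_n^4}{3\ell_n^2ES_n^2}=O(c_N).
$$

Hence $J_n^*=\tilde J_n+O(1/N\ell_n)$, where $\tilde J_n=(1+e_n)/\ell_n$. The leading term $1/\ell_n$ is the approximation of Ref. [1]. By (6) we may replace $J^*$ with $\tilde J$.

Counting quadruples of indices, with $c_N'=E[\sigma_1\sigma_2\sigma_3\sigma_4]=O(c_N^2)$, gives

$$
e_n=\frac{3n-2+(n-1)(6n-8)c_N+(n-1)(n-2)(n-3)c_N'}{3c_N\ell_n^3}.
$$

Substituting $n=\ell_n-n_*$ shows that $n_*e_n$ is a cubic polynomial in $n_*/\ell_n$ with bounded coefficients. So $|e_n-e_{n-1}|\le C\ell_n^{-2}$, and for $n\ge2$

$$
\tilde J_{n-1}-\tilde J_n=\ell_n^{-2}\big(1+O(N^{-1/2})\big).
$$

The summand in (10) is therefore $z_n^2/2-f(z_n)-\tilde J_n/2+O(N^{-1/2}z_n^2)$, and the $n=1$ term is bounded. Here $z^2/2-f(z)\asymp z^4$ on $[-1,1]$, and $N^{-1/2}z^2\le\varepsilon z^4+C_\varepsilon/N$.

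Since $J^*_{N-1}=1/N$, we have $\tilde J_{N-1}S_N^2=S_N^2/N+O(1)$. Lastly, $\frac12\sum\tilde J_n=\frac14\log N+O(1)$, which cancels the factor $N^{1/4}$ in (5). ∎

### B. A bound valid for all weights

In Lemma 1(a), each $d_n^2$ is typically of order $1/n$, so $V$ is of order $\log N$. The network turns the noise in its earlier outputs into a spurious field on later spins. The next lemma shows that no weights avoid this.

**Lemma 2.** *Let $\beta>1$, $0<\theta<1$, and*

$$
\psi(\theta)=\tfrac14\Big[\sqrt{1-4\theta a(1-a)}-1+2\theta a\Big].
$$

*Then $\sup_J\sum_\sigma P^{1-\theta}Q_J^\theta\le N^{-\psi(\theta)+o(1)}$.*

Note that $2\psi(1/2)=\gamma$, $\psi(0)=0$ and $\psi'(0)=a^2/2$.

*Proof. Step 1: reduction to one state.* Let $n_0=\lceil\log^7N\rceil$ and $n_1=\lfloor N/\log^2N\rfloor$. Call a sequence *regular up to $n$* if $|Y_j|\le\sqrt j\log N$ for $n_0\le j\le n$. By (2), (3) and Hoeffding's inequality, one of $\pm\sigma$ is regular up to $n_1$, except with $P$-probability $e^{-c\log^2N}$.

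Pass to the marginals of the first $n_1$ spins. By Hölder's inequality this can only increase the sum. On a regular sequence and for $y\ge0$, convexity of $f$ gives $\pi_{-y}\le\pi_y\le\pi_he^{(y-h)Y_{n_1}}$. Integrating with (3) yields $P\le Ce^{CY_{n_1}^2/N}\pi_h\le C\pi_h$. By symmetry, and Hölder's inequality on the exceptional set, the sum is at most $CH+e^{-c\log^2N}$, where

$$
H=\sum_{\text{regular up to }n_1}\pi_h^{1-\theta}Q^\theta .
$$

*Step 2: replicas.* Arbitrary weights can add a deterministic drift to $S_n$. We remove it by following the differences between $k$ copies.

Fix $k\ge2$, $0<\lambda<\psi(\theta)/v$ and a small $\eta>0$. Constants may now depend on $k,\lambda,\theta$, but not on $\eta$ or $J$, and $N$ is large depending on $\eta$. For sequences $\sigma^1,\dots,\sigma^k$ of length $n$, put

$$
\zeta^i=S_n^i-\frac1k\sum_jS_n^j,\qquad D_n=\sum_i(\zeta^i)^2,\qquad \lambda_n=\min\{\lambda,\eta\log(n_1/n)\},
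$$

$$
H_n=\sum_{\text{all regular up to }n}e^{-\lambda_nD_n/n}\prod_{i=1}^k\pi_h(\sigma^i)^{1-\theta}Q(\sigma^i)^\theta .
$$

Then $H_{n_0}\le1$ and $H_{n_1}=H^k$.

Let $\delta^i=J_nS_n^i-h$. Appending a spin to copy $i$ multiplies its weight by $e^{-\Gamma(\delta^i)}\pi_{h+\theta\delta^i}(\sigma^i_{n+1})$, where

$$
\Gamma(\delta)=(1-\theta)f(h)+\theta f(h+\delta)-f(h+\theta\delta)=\tfrac12\theta(1-\theta)v\delta^2+O(|\delta|^3).
$$

The derivative of $\Gamma$ has the sign of $\delta$. Let $\tilde E$ average over these $k$ independent new spins, and put $\Theta=\lambda_{n+1}D_{n+1}/(n+1)-\lambda_nD_n/n$. We claim that, for regular sequences and $n_0\le n<n_1$,

$$
-\sum_i\Gamma(\delta^i)+\log\tilde Ee^{-\Theta}\le-\frac{(k-1)v\lambda_n-C\eta}n . \tag{11}
$$

*Step 3: proof of (11).* Regularity gives $D_n\le kn\log^2N$ and $x_n^i=m+o(1)$. Moreover,

$$
D_{n+1}-D_n=2\sum_i\zeta^i\sigma^i_{n+1}+\sum_i(\sigma^i_{n+1}-\bar\sigma_{n+1})^2, \tag{12}
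$$

where the bar is the average over copies. Hence $|\Theta|\le Cn^{-1/2}\log N=o(1)$.

If $|nJ_n-\beta|>\eta$, then $|\delta^i|\ge\eta m/2$. The left side of (11) is then below a negative constant, while the right side tends to zero.

Otherwise $\delta^i=O(\eta)$ and $\delta^i-\bar\delta=J_n\zeta^i$. Therefore

$$
\sum_i\Gamma(\delta^i)\ge\big[\tfrac12\theta(1-\theta)v\beta^2-C\eta\big]D_n/n^2 .
$$

Since $\sum_i\zeta^i=0$, the mean value theorem gives

$$
\sum_i\zeta^i\tanh(h+\theta\delta^i)=(\theta a+O(\eta))D_n/n.
$$

The last sum in (12) has mean $(k-1)v+O(\eta)$. Using $|\lambda_{n+1}-\lambda_n|\le\eta/n$, we find

$$
\tilde E\Theta=\big[-(1-2\theta a)\lambda_n+O(\eta)\big]\frac{D_n}{n^2}+\frac{(k-1)v\lambda_n+O(\eta)}n .
$$

Also $\Theta=(2\lambda_n/n)\sum_i\zeta^i(\sigma^i_{n+1}-m)+O(n^{-1}\log^2N)$, so

$$
\tilde E\Theta^2=\big[4v\lambda_n^2+O(\eta)\big]D_n/n^2+O(n^{-3/2}\log^3N).
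$$

The last error and $|\Theta|^3$ are both $o(1/n)$, because $n\ge n_0$. Now use $\log\tilde Ee^{-\Theta}\le-\tilde E\Theta+\frac12\tilde E\Theta^2+C\max|\Theta|^3$. The left side of (11) is at most its right side plus

$$
\Big[\frac{q(v\lambda_n)}v+C\eta\Big]\frac{D_n}{n^2},\qquad q(\mu)=2\mu^2+(1-2\theta a)\mu-\tfrac12\theta(1-\theta)a^2 .
$$

The convex quadratic $q$ is negative at $0$, and its positive root is $\psi(\theta)$. It is therefore uniformly negative on $[0,v\lambda]$, and (11) follows for small $\eta$.

*Step 4: iteration.* Equation (11) bounds $\log(H_{n+1}/H_n)$. Since $\sum_{n_0\le n<n_1}\lambda_n/n=(\lambda-o(1))\log N$, we get

$$
H^k\le N^{-(k-1)v\lambda+C\eta+o(1)}
$$

uniformly in $J$. Let $\eta\to0$, then $v\lambda\to\psi(\theta)$ and $k\to\infty$. ∎

### C. Well-trained networks

For $\beta>1$, call the weights *well trained* if

$$
\sum_{n<N}(nJ_n-\beta)^2=o(\log N). \tag{13}
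$$

The optimal weights qualify, by Lemma 1. Let $\varphi(\sigma)\le\alpha(\sigma)$ be the probability of an accepted global move from $\sigma$ into the set $\{w\ge1/4\}$.

**Lemma 3.** *Under (13), $\log w=(a^2/2+o_p(1))\log N$ under both $P$ and $P_\beta$. Moreover, $E_P\varphi\ge N^{-\gamma-o(1)}$.*

*Proof.* Write $\xi_n=x_n-m$. For $0\le\rho<1/2$, let $R$ be the law in which $\sigma_1$ has mean $m$ and $\sigma_{n+1}$ has conditional mean $m+\rho\xi_n$. This is a biased elephant random walk. Equation (14) below is a weak form of the quadratic law known for such walks [10], and we include its proof.

Under $R$ we have $Y_{n+1}=(1+\rho/n)Y_n+\epsilon_{n+1}$. The $\epsilon_{n+1}$ are bounded martingale differences with conditional variance $v+O(|\xi_n|)$. Thus $Y_n$ is a sum of the $\epsilon_j$ with deterministic coefficients at most $C(n/j)^\rho$, and Azuma's inequality gives $E|\xi_n|^p\le C_pn^{-p/2}$.

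The increment of $Y_n^2/n$ has conditional mean

$$
-(1-2\rho)\xi_n^2+v/n+O(|\xi_n|/n+n^{-2}),
$$

and its martingale part has variance $O(1/n)$. Summing over $n$,

$$
\sum_{n<N}\xi_n^2=\frac v{1-2\rho}\log N+O_p(\sqrt{\log N}),\qquad\sum_{n<N}|\xi_n|^3=O_p(1). \tag{14}
$$

The increments of $\log(R/\pi_h)$ are $O(|\xi_n|)$, with conditional mean $\rho^2\xi_n^2/2v+O(|\xi_n|^3)$. By (14),

$$
\log\frac R{\pi_h}=\frac{\rho^2}{2(1-2\rho)}\log N+o_p(\log N).
$$

The increments of $\log(Q/\pi_h)$ are $\delta_n(\rho\xi_n+\epsilon_{n+1})-\Gamma_0(\delta_n)$, where

$$
\delta_n=\beta\xi_n+(nJ_n-\beta)x_n,\qquad\Gamma_0(\delta)=f(h+\delta)-f(h)-m\delta .
$$

The martingale $\sum\delta_n\epsilon_{n+1}$ is $O_p(\sqrt{\log N})$. Since $|\Gamma_0'(\delta)|\le|\delta|$, Eqs. (13), (14) and Cauchy–Schwarz allow us to replace $\delta_n$ by $\beta\xi_n$ in the other terms, at cost $o_p(\log N)$. With $\Gamma_0(\delta)=v\delta^2/2+O(|\delta|^3)$, this gives

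$$
\log\frac Q{\pi_h}=\frac{a\rho-a^2/2}{1-2\rho}\log N+o_p(\log N).
$$

By (4), $\log(P/\pi_h)=O_p(1)$. So there is a set $\mathcal T$ with $R(\mathcal T)\to1$ on which, uniformly,

$$
\frac PR=N^{-\alpha_1+o(1)},\quad\frac QR=N^{-\alpha_2+o(1)},\qquad
\alpha_1=\frac{\rho^2}{2(1-2\rho)},\quad\alpha_2=\frac{(a-\rho)^2}{2(1-2\rho)}. \tag{15}
$$

For $\rho=0$ we have $R=\pi_h$, and the first claim follows by symmetry and contiguity.

For the second claim choose $1-2\rho=\sqrt{a^2+(1-a)^2}$. Then $\alpha_1+\alpha_2=\gamma$. Also $2\rho<a$, so $\alpha_2>\alpha_1$ and $w\ge1$ on $\mathcal T$. Restricting the sum (9) to $\mathcal T\times\mathcal T$ gives $E_P\varphi\ge R(\mathcal T)^2N^{-\gamma-o(1)}$. ∎

### D. Analysis of the dynamics

#### 1. Global moves

The next facts are standard in substance. Liu [11] showed that $w^*=\max w$ controls the independence sampler. The role of the typical weight parallels the importance-sampling theorem of Chatterjee and Diaconis [12].

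**Lemma 4.** *We have $t_{\rm M}(\sigma)\ge w(\sigma)/2$ and $t_{\rm M}^{\max}\le3w^*$. If $W\ge1$ and $P(w>W)\le1/20$, then $t_{\rm M}(\sigma)\le\lceil3W\rceil$ whenever $w(\sigma)\le W$.*

*Proof.* By (8), $\alpha(\sigma)\le1/w(\sigma)$. The distance to $P$ at time $t$ is therefore at least $1-t/w(\sigma)-P(\sigma)$, and $P(\sigma)\le1/4$. Also $\mathsf G(\sigma,\cdot)\ge P/w^*$, so the distance is at most $e^{-t/w^*}$.

For the last claim, let $\epsilon=P(w>W)$ and couple the chain to a stationary copy. While both lie in $\{w\le W\}$, Eq. (8) lets them merge with probability at least $(1-\epsilon)/W$ per step. Each leaves this set with probability at most $Q(w>W)\le\epsilon/W$. The distance is thus at most

$$
\epsilon+\frac{2\epsilon}{1-\epsilon}+e^{-(1-\epsilon)t/W},
$$

which is below $1/4$ for $t\ge3W$. ∎

#### 2. Local moves

Let $\Pi g=E_P[g\mid S_N]$. This projection commutes with $\mathsf L$. Fast mixing within one state was proved for heat-bath dynamics by Levin, Luczak and Peres [13]. We need a Metropolis version, and the matching coupling below is of the kind they use.

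**Lemma 5.** *(a) If $0\le g\le1$, then $\|\mathsf L^tg-\mathsf L^t\Pi g\|_\infty\le Ne^{-ct}$. Moreover, $\|\mathsf L(1-\Pi)\|\le e^{-c}$.*

*(b) Let $\beta>1$ and let $g$ be even. Then*

$$
\|g\|^2-\|\mathsf Lg\|^2\ge\frac c{\log N}\operatorname{Var}_P g.
$$

*If also $0\le g\le1$, then $\|\mathsf L^Tg-E_Pg\|_\infty\le1/N$ for $T=\lceil C\log^2N\rceil$.*

*Proof of (a).* Take two configurations with equal $S_N$. Pair each site where they read $(+,-)$ with one where they read $(-,+)$, and pair agreeing sites with themselves. Update paired sites using the same acceptance variable.

The magnetizations stay equal, and an accepted flip at a disagreeing site removes two disagreements. Every flip is accepted with probability at least $e^{-2(\beta+\Delta)}$. So the mean Hamming distance after $t$ sweeps is at most $Ne^{-ct}$. This proves the first bound. The second follows by applying it to eigenfunctions of the self-adjoint operator $\mathsf L$.

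*Proof of (b).* By (a), it suffices to treat functions of $s=|S_N|$. This variable performs a birth-and-death chain, with stationary law $\bar P$. Put $\omega_s=(s+1)/(N+1)$ and

$$
\chi(\omega)=2\big[(\beta+\Delta)(1+1/N)\,\omega-\operatorname{artanh}\omega\big].
$$

Then $\bar P(s+2)/\bar P(s)=e^{\chi(\omega_s)}$, with an extra factor $2$ at $s=0$. The function $\chi$ is concave and vanishes at $0$ and at a point $m_N\to m$. Hence $\chi(\omega)\ge c\min\{\omega,m_N-\omega\}$ between these zeros, and $\chi(\omega)\le-c(\omega-m_N)$ beyond them. The mode $s^*$ is the first $s$ with $\omega_s\ge m_N$.

The probability of a step towards $s^*$ is always at least $c$. By the standard birth-and-death formula [14], the mean time to advance by one state towards $s^*$ is at most $C\bar P([0,s])/\bar P(s)$ for $s<s^*$, and $C\bar P([s,N])/\bar P(s)$ for $s>s^*$.

Concavity gives $\chi(\omega')\ge(\omega'/\omega)\chi(\omega)$ for $\omega'\le\omega$. Therefore

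$$
\frac{\bar P([0,s])}{\bar P(s)}\le\sum_{j\ge0}e^{-j\chi(\omega_{s-2})/2}\le1+\frac2{\chi(\omega_{s-2})}\qquad(2\le s<s^*),
$$

$$
\frac{\bar P([s,N])}{\bar P(s)}\le\sum_{j\ge0}e^{j\chi(\omega_s)}\le1+\frac1{|\chi(\omega_s)|}\qquad(s^*<s<N).
$$

At the two endpoints the ratios equal one. Summing over $s$, the mean hitting time of $s^*$ from any state is at most $\tau=CN\log N$ steps.

The chain killed at $s^*$ thus has spectral radius at most $1-1/\tau$. By Cauchy interlacing, the second eigenvalue of the original chain is also at most $1-1/\tau$.

For negative eigenvalues, note that every $s\ge1$ has holding probability at least $c/N$, while $s=0$ moves to $2$ with certainty. Evaluate the eigenvalue equation where the eigenfunction has maximal modulus, and also at $s=2$ if that point is $0$. This shows that every eigenvalue is at least $-1+c/N$. Taking $N$-th powers proves the variance bound.

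Finally, the chain hits $s^*$ within $T/2$ sweeps except with probability $Ce^{-cT/\log N}$. Since $\bar P(s^*)\ge1/(N+1)$, the spectral bound shows that its distance to equilibrium after at least $T/2$ further sweeps is at most $C\sqrt N e^{-cT/\log N}$. ∎

#### 3. Global and local moves

Let $\mathcal E(g)=\langle g,(1-\mathsf G)g\rangle$.

**Lemma 6.** *Suppose that, for some $\delta,p\in(0,1]$ and an integer $T\ge1$,*

$$
\mathcal E(g)+\|g\|^2-\|\mathsf Lg\|^2\ge\delta\|g\|^2\quad\text{whenever }E_Pg=0, \tag{16}
$$

*and that $\min_\sigma\mathsf L^T\varphi(\sigma)\ge p$. Then*

$$
t^{\max}_{\rm M+L}\le C\big[T/p+\delta^{-1}\log(2T/p)\big].
$$

*Proof. Contraction.* The operator $\mathsf G$ is positive semidefinite, by (8) and because $\min\{1/w,1/w'\}$ is a positive semidefinite kernel. Take $u$ of mean zero and put $g=\mathsf Gu$. The inequality $1-\lambda^2\ge\lambda^2(1-\lambda)$ on $[0,1]$ gives $\|u\|^2-\|g\|^2\ge\mathcal E(g)$. With (16),

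$$
\|\mathsf L\mathsf Gu\|^2\le\|u\|^2/(1+\delta).
$$

One cycle acts on densities as $\mathsf L\mathsf G$, so it contracts their centered parts by this factor.

*Burn-in.* Call an accepted global move *fresh* if $w\ge1/4$ at one of its endpoints. By (8), a fresh move lands at $\sigma'$ with probability at most $4P(\sigma')$. Since $P$ is invariant, the law at time $t$, restricted to the event that a fresh move has occurred, is at most $4tP$.

We claim that any $T+1$ consecutive cycles contain a fresh move with probability at least $p$. Let $\tilde\sigma_t$ be the purely local chain with the same start, coupled to agree with M+L until the first accepted global move. Let $t'$ be the first time at which $w(\tilde\sigma_{t'})<1/4$, capped at $T$, and condition on the whole path $\tilde\sigma$.

A first acceptance before time $t'$ is fresh. If there is none, the move at time $t'$ is fresh with probability at least $\varphi(\tilde\sigma_{t'})$. This is at least $\varphi(\tilde\sigma_T)$, because $\varphi$ attains its maximum, $Q(w\ge1/4)$, everywhere on $\{w<1/4\}$. Averaging over the path proves the claim.

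After $t_1=(T+1)\lceil3/p\rceil$ cycles, the law therefore consists of a part of mass at most $e^{-3}$ and a part with density at most $4t_1$. After $t_2$ more cycles the distance to $P$ is at most $e^{-3}+\sqrt{t_1}\,(1+\delta)^{-t_2/2}$. ∎

## IV. Results

### A. The ferromagnetic phase

**Theorem 1.** *Fix $\beta>1$, let $0\le\Delta\le b/\sqrt N$, and define $a,\gamma$ by (1).*

*(i) For arbitrary weights, $A\le N^{-\gamma+o(1)}$. For $\sigma\sim P_\beta$, with probability tending to one,*

$$
t_{\rm M+L}(\sigma)\ge N^{\gamma-o(1)},\qquad t_{\rm M}(\sigma)\ge N^{a^2/2-o(1)} .
$$

*The bound on the number of M+L cycles remains true with polynomially many sweeps per cycle.*

*(ii) For well-trained weights, and in particular for $J^*$, these bounds are attained:*

$$
A=N^{-\gamma+o(1)},\qquad t^{\max}_{\rm M+L}=N^{\gamma+o(1)},\qquad t_{\rm M}(\sigma)=N^{a^2/2+o_p(1)}\quad(\sigma\sim P_\beta).
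$$

*(iii) For $J=J^*$,*

$$
\log t^{\max}_{\rm M}=\frac a2\log N+\Theta(N\Delta^{3/2})+O(1).
$$

*Proof of (i).* By (9) and Lemma 2,

$$
A\le\Big(\sum_\sigma\sqrt{PQ}\Big)^2\le N^{-\gamma+o(1)}.
$$

A local step can change the sign of $S_N$ only if $|S_N|\le2$, an event of equilibrium probability at most $e^{-cN}$. In the stationary chain, the sign therefore changes within $t$ cycles with probability at most $t(A+Ce^{-cN})$. This vanishes for $t=N^{\gamma-\varepsilon}$.

By Markov's inequality, from all but a vanishing $P$-fraction of starts the sign survives with probability at least $0.9$. The distance to $P$ is then at least $0.4$.

For M, Markov's inequality and Lemma 2 give

$$
P(w\le N^r)\le N^{\theta r}E_Pw^{-\theta}\le N^{\theta r-\psi(\theta)+o(1)} .
$$

If $r<a^2/2=\psi'(0)$, the exponent is negative for small $\theta$. Lemma 4 then gives the bound on $t_{\rm M}$. Contiguity transfers both statements from $P$ to $P_\beta$.

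*Proof of (ii).* Lemmas 3 and 4 give the claims on $A$ and $t_{\rm M}$. It remains to verify the hypotheses of Lemma 6.

Both $\mathsf G$ and $\mathsf L$ preserve parity, so (16) can be checked separately on even and odd functions. For even $g$ it holds with $\delta_L=c/\log N$, by Lemma 5(b).

For odd $g$, the accepted moves average $g$ to zero, since $Q$ and $w$ are even. Thus $\mathsf Gg=(1-\alpha)g$. The function $u=|g|$ is even, and $|\mathsf Lg|\le\mathsf Lu$. Therefore

$$
\mathcal E(g)=E_P[\alpha u^2]\ge\tfrac12A(E_Pu)^2-\operatorname{Var}u,\qquad
\|g\|^2-\|\mathsf Lg\|^2\ge\delta_L\operatorname{Var}u .
$$

Adding $\delta_L/2$ times the first inequality to the second proves (16) with $\delta=\delta_LA/4=N^{-\gamma-o(1)}$.

The function $\varphi$ is even and $\gamma<1$. So Lemmas 3 and 5(b) give $\min\mathsf L^T\varphi\ge N^{-\gamma-o(1)}$, with $T=O(\log^2N)$. Lemma 6 now yields $t^{\max}_{\rm M+L}\le N^{\gamma+o(1)}$.

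*Proof of (iii).* By Lemma 4 it suffices to estimate $w^*$. For $n\ge N/2$ we have $|d_{n+1}-d_n|\le4/N$. Hence $d_n\ge d_N/2$ whenever $N-n\le Nd_N/8$, and so $V\ge cNd_N^3-C$. Lemma 1(a) then gives

$$
\log w^*\le\frac a2\log N+\max_{d\ge0}(\Delta Nd-cNd^3)+C\le\frac a2\log N+CN\Delta^{3/2}+C .
$$

Conversely, choose the first $N-j$ spins so that $|Y_n|\le2$ throughout, and set the last $j\le N/2$ spins to $+1$. Then

$$
V\le C+Cj^3/N^2,\qquad \tfrac12\Delta N(x_N^2-m^2)\ge c\Delta j-C.
$$

Taking $j=\lfloor\varepsilon N\Delta^{1/2}\rfloor$ with $\varepsilon$ small gives the matching lower bound. ∎

Even with perfect training and $\Delta=0$, there are thus three distinct exponents, $\gamma<a^2/2<a/2$. At $a=1/2$ they are $(\sqrt2-1)/4$, $1/8$ and $1/4$. At low temperature $\gamma\sim a^2/4$, so local moves halve the typical exponent.

The proof shows the mechanism. Without local moves, a rejected configuration keeps its importance weight, and the chain must wait a time of order $w$. Local moves refresh the weight and occasionally bring it to an atypically small value, from which a global move is easier to accept.

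### B. The critical point

**Theorem 2.** *Let $\beta=1$, $J=J^*$ and $0\le\Delta\le b/\sqrt N$. Then*

$$
t^{\max}_{\rm M+L}=O(\log N),\qquad\log t^{\max}_{\rm M}=\Theta(N\Delta^{5/3})+O(1).
$$

*For $\sigma\sim P_1$, $t_{\rm M}(\sigma)=O_p(1)$.*

*Proof. Global moves alone.* If $N-n\le N|x_N|/2$, then $|z_n|\ge|x_N|/4$. So $V\ge cN|x_N|^5-C$, and Lemma 1(b) gives

$$
\log w^*\le\max_{x\ge0}\big(\tfrac12\Delta Nx^2-cNx^5\big)+C\le CN\Delta^{5/3}+C .
$$

Conversely, let the first $N-j$ spins alternate and set the last $j\le N/2$ spins to $+1$. Then

$$
\log w\ge\frac{\Delta j^2}{2N}-\frac{Cj^5}{N^4}-C.
$$

Take $j=\lfloor\varepsilon N\Delta^{1/3}\rfloor$ with $\varepsilon$ small, and apply Lemma 4.

For typical starts, use $\log w\le\frac b2\sqrt Nx_N^2+C$. By (5) the right side is $O_p(1)$ under both $P$ and $P_1$, so Lemma 4 applies again.

*Global and local moves.* Given $S_N=Nx$, the order of the spins is uniform under $P$. Thus $S_n$ has mean $nx$ and variance at most $N$. Let $\bar S$ be the average of $S_n$ over $N/2\le n<N$. By Chebyshev's inequality, $|\bar S|\ge N|x|/2-2\sqrt N$ with conditional probability at least $3/4$. On this event, Jensen's inequality gives $V\ge cNx^4-C$. Consequently,

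$$
\log w\le\tfrac b2\sqrt Nx^2-cNx^4+C\le\log W
$$

for a constant $W\ge1$. The set $\mathcal C=\{w\le W\}$ therefore satisfies

$$
P(\mathcal C\mid S_N)\ge3/4\quad\text{for every value of }S_N. \tag{17}
$$

Let $g$ have mean zero, and let $g_0$ be its conditional mean on $\mathcal C$. By (8),

$$
\mathcal E(g)\ge\frac3{4W}E_P\big[1_{\mathcal C}(g-g_0)^2\big].
$$

By Lemma 5(a), $\|g\|^2-\|\mathsf Lg\|^2\ge c\|g-\Pi g\|^2$. On the other hand, (17) gives

$$
\begin{aligned}
\|g\|^2&\le\|\Pi g-g_0\|^2+\|g-\Pi g\|^2\\
&\le\tfrac43E_P\big[1_{\mathcal C}(\Pi g-g_0)^2\big]+\|g-\Pi g\|^2\\
&\le3E_P\big[1_{\mathcal C}(g-g_0)^2\big]+4\|g-\Pi g\|^2 .
\end{aligned}
$$

So (16) holds with a constant $\delta$.

Since $P(w<1/4)\le1/4$, on $\mathcal C$ we have $\varphi\ge P(1/4\le w\le W)/W\ge1/(2W)$. By (17), $\Pi\varphi\ge3/(8W)$ everywhere. Lemma 5(a) then gives $\mathsf L^T\varphi\ge1/(4W)$ for $T=\lceil C\log N\rceil$, and Lemma 6 completes the proof. ∎

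The typical-start statement is consistent with the first-passage results of Ref. [1]. The worst-case statement is stricter. Without local moves, a bounded worst-case mixing time requires $\Delta=O(N^{-3/5})$, and every step $\Delta=b/\sqrt N$ with $b>0$ gives a stretched exponential. The traps constructed above carry their magnetization in the last spins. Local moves destroy them by randomizing the order.

### C. Finite training sets

Theorem 1(ii) does not require infinite data.

**Corollary.** *Let $\beta>1$. With probability tending to one, the maximum-likelihood weights computed from $K\ge N$ independent samples of $P_\beta$ are well trained.*

*Proof.* The empirical equation for $B=nJ_n$ is $U_n(B)=0$, where $U_n(B)$ is the sample mean of $x_n(\tanh Bx_n-\sigma_{n+1})$. At the population optimum $B_n$, its summands are centered and bounded by $2$.

The $B_n$ are bounded and $Ex_n^2\ge c_N\to m^2$. By Hoeffding's inequality, with probability tending to one we have, for all $n$, both $U_n'\ge c$ on $[B_n-1,B_n+1]$ and $|U_n(B_n)|<c$. The empirical root $\hat B_n$ then satisfies $|\hat B_n-B_n|\le|U_n(B_n)|/c$. Hence $\sum_n(\hat B_n-B_n)^2=O_p(N/K)$, and (13) follows from Lemma 1(a). ∎

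### D. Comparison with local Metropolis Monte Carlo

The bounds for local moves alone are classical [13,14]. For $\beta>1$, the sign argument in the proof of Theorem 1(i) gives a mixing time of at least $e^{cN}$.

For $\beta=1$, the observable $S_N$ has variance of order $N^{3/2}$ and changes by at most $2$ per step. The relaxation time, and hence the worst-case mixing time, is at least $cN^{3/2}$ steps, or $c\sqrt N$ sweeps.

With a trained network, M+L is therefore faster than local moves alone by a factor of at least $c\sqrt N/\log N$ at criticality, and exponentially faster below it.

## V. Conclusions

For the Curie–Weiss model with a shallow MADE, local moves are needed even when training is perfect. At criticality they remove rare traps that make the worst-case mixing time a stretched exponential. In the ferromagnetic phase they also lower the typical dynamical exponent from $a^2/2$ to $\gamma$, and both exponents are optimal over all weights.

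Since $\gamma\to1/2$ as $\beta\downarrow1$, the hardest temperatures for a trained network lie just below the critical point. At the critical point itself, the mixing time is only $O(\log N)$.

The results concern one annealing step at fixed $\beta$. We have not treated the crossover $N^{-1/2}\ll\beta-1\ll1$, the accumulation of errors along a schedule, or the cost of gradient descent, which is studied in Ref. [1]. The gaps between exponents are modest, and we make no claim about small systems.

The lower bounds are specific to the shared-weight architecture. A deeper autoregressive network represents this model exactly [15], and chains that use the spin-flip symmetry can also sample it efficiently [16]. Lemma 6 uses nothing about the model beyond its two hypotheses, so it may be useful for systems where no such shortcut exists.
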